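\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}
\newtheorem*{restatebraid}{Theorem~\ref{thm:braid}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\br}{br}

\begin{document}

\title{On knots that are Floer simple in two Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floer simple knots in lens spaces are conjectured to be simple. We study this conjecture in Dehn filling families, with no assumption on genus or bridge number. We show that a homologically essential knot in a solid torus is Floer simple in at most one lens space filling, unless it belongs to an explicit list of closed braids, indexed by noncrossing partitions. The list is finite up to homeomorphism for each winding number. We also show that a homologically essential knot with irreducible exterior in any fibered manifold with torus boundary is a closed braid if it is Floer simple in two $L$-space fillings.
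\end{abstract}

\maketitle

A rationally null-homologous knot $K$ in a closed $3$-manifold $Y$ satisfies
\begin{equation}\label{eq:bound}
\rank\HFK(K,Y)\geq\rank\HF(Y),
\end{equation}
and is called \emph{Floer simple} when equality holds. Binns showed that the corresponding equality in a sutured manifold with non-zero Floer homology forces the knot to be Floer simple in a closed summand~\cite{Binns}. His work follows a theorem of Li-Xie-Zhang in instanton homology~\cite{LXZ}. What remains of the botany question in minimal rank is therefore to describe the Floer simple knots themselves.

The central case is that of lens spaces, among which we count $S^3$. A knot in a lens space is \emph{simple} if it is the union of two arcs, one in each meridian disk of the standard genus one Heegaard diagram. Simple knots are Floer simple. The converse was conjectured by Baker-Grigsby-Hedden~\cite[Conjecture 1.5]{BGH}, and by work of Hedden and J.~Rasmussen it would imply the Berge conjecture~\cite{Hedden,Rasmussen}. It is known for $1$-bridge knots~\cite{Hedden}, and hence for knots of sufficiently small genus~\cite{Baker}. Baldwin-Sivek recently proved it for knots of order at most five with a longitudinal $S^1\times S^2$ surgery~\cite{BS}; see also~\cite{GLL}. For a general Floer simple knot, the homology class determines the genus and whether the knot is fibered~\cite{NW}, but little is known about the isotopy type.

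Every knot in a lens space can be isotoped into a Heegaard solid torus $V$. It then belongs to an infinite family of knots, one in each Dehn filling of $V$. Our main theorem says that if two members of the family are Floer simple, then the isotopy type is almost determined.

To state it, let $m$ and $\ell$ be a meridian and a longitude of $V$. For $\alpha=q/p\in\Q$ with $p>0$, let $V(\alpha)$ be the filling along $p\ell+qm$, which is a lens space of order $p$. Place $k$ points evenly on a circle in a meridian disk, and let $\delta$ be the $k$-braid that rotates them one step in the direction of $m$. A partition of the points is \emph{noncrossing} if its blocks have disjoint convex hulls. It determines a \emph{noncrossing partition braid}, which rotates each block one step in the same direction around its convex hull. There are $C_k=\frac1{k+1}\binom{2k}{k}$ such braids.

\begin{theorem}\label{thm:main}
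Let $K\subset V$ be a knot of winding number $k\geq2$ that is Floer simple in $V(\alpha)$ for two values of $\alpha\in\Q$.
\begin{enumerate}
\item $K$ is Floer simple in $V(\alpha)$ exactly when $\alpha\in[\alpha_-,\alpha_+]$, where $\alpha_-<\alpha_+$ are consecutive among the fractions with denominator less than $k$.
\item $K$ is isotopic to the closure of $\delta^t\pi$, where $t=\lceil k\alpha_+\rceil-1$ and $\pi$ is a noncrossing partition braid.
\end{enumerate}
\end{theorem}

Since $\delta^k$ is a full twist, there are at most $kC_k$ such knots up to homeomorphism of $V$. Every other knot of winding number $k$ is Floer simple in at most one filling. One filling must be allowed, because a simple knot can be linked with the core of a Heegaard solid torus in an arbitrarily complicated way.

When the only non-trivial block of $\pi$ consists of consecutive points, $\delta^t\pi$ is a $1$-bridge braid. Such knots are simple in an interval of fillings~\cite{GLV}, so the hypothesis of Theorem~\ref{thm:main} does occur. The theorem may be compared with Gabai's result that knots in solid tori with solid torus surgeries are $1$-bridge braids~\cite{Gabai}.

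A single filling suffices if the wrapping number is not too large.

\begin{corollary}\label{cor:wrap}
Let $K$ be a Floer simple knot in a lens space of order $p$. Suppose that $K$ lies in a Heegaard solid torus and meets a meridian disk at most $p$ times. Then $K$ is the unknot, a core, or one of the closed braids of Theorem~\ref{thm:main} with $k\leq p$. In particular, each lens space contains only finitely many such knots.
\end{corollary}

Every simple knot can be positioned as in Corollary~\ref{cor:wrap}, with at most $p/2$ intersections.

The first step towards Theorem~\ref{thm:main} is not special to the solid torus. Call a compact, connected, oriented $3$-manifold with torus boundary and $b_1=1$ a \emph{knot manifold}.

\begin{theorem}\label{thm:braid}
Let $K$ be a knot with irreducible exterior in a knot manifold $N$, with $[K]$ of infinite order in $H_1(N)$. Suppose that there are two slopes $s$ for which $N(s)$ is an $L$-space and $K$ is Floer simple in $N(s)$. Then $K$ meets some Thurston norm minimizing surface dual to a generator of $H^1(N)$ in points that all have the same sign. If $N$ fibers over the circle, then $K$ is isotopic to a closed braid, that is, to a knot transverse to the fibers.
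\end{theorem}

The closest earlier results of this kind are those of Baker-Motegi, who showed that the pattern of a satellite $L$-space knot is braided and proved a similar statement for twist families~\cite{BM}.

These results fall short of the Baker-Grigsby-Hedden conjecture in two respects. They give no information about the one exceptional filling when the wrapping number exceeds $p$. They also do not decide whether a knot on the finite list can be Floer simple in two fillings without being a $1$-bridge braid.

The paper has three sections. Section~\ref{sec:background} collects facts about $L$-space fillings, torsion and the Thurston norm. In Section~\ref{sec:braid} we prove Theorem~\ref{thm:braid}. In Section~\ref{sec:solid} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:wrap}. There we use $L$-space surgeries on $K$ itself to find two spanning surfaces of small complexity, and we convert these into a bound on the Garside length of the braid.

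\section{$L$-spaces, torsion and the Thurston norm}\label{sec:background}

Floer homology is taken with $\Z/2$ coefficients. A rational homology sphere $Y$ is an \emph{$L$-space} if $\rank\HF(Y)=|H_1(Y)|$. We write $\|\phi\|_M$ for the Thurston norm of $\phi\in H^1(M;\R)$. In this section $M$ is a knot manifold and $\phi$ is a non-zero class in $H^1(M;\R)$. The \emph{rational longitude} of $M$ is the slope on which $\phi$ vanishes.

\subsection{$L$-space fillings}
Let $\cL(M)$ be the set of slopes $s$ for which $M(s)$ is an $L$-space, and let $\cL^\circ(M)$ be its interior in the set of all slopes.

\begin{theorem}[Rasmussen-Rasmussen~\cite{RR}]\label{thm:RR}
If $\cL(M)$ has at least two elements, then it is either a closed interval with rational endpoints or the complement of the rational longitude. A slope $s$ lies in $\cL^\circ(M)$ if and only if $M(s)$ is an $L$-space in which the core of the filling is Floer simple.
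\end{theorem}

Let $Q$ be the twisted $I$-bundle over the Klein bottle. It fibers over the circle with annulus fibers, and $\cL(Q)$ is the complement of its rational longitude. The idea of testing a slope by gluing in $Q$ is due to Boyer-Clay~\cite{BC}.

\begin{lemma}\label{lem:glue}
Glue $Q$ to $M$ so that the rational longitude of $Q$ is identified with a slope $\mu$. The result is an $L$-space if and only if $\mu\in\cL^\circ(M)$.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may assume that $M$ is irreducible. If $M$ is a solid torus, then both conditions say that $\mu$ is not its rational longitude. Otherwise we apply the gluing theorem of Hanselman-Rasmussen-Watson~\cite{HRW}. It states that a union of two irreducible knot manifolds with incompressible boundary is an $L$-space exactly when every slope lies in $\cL^\circ$ of at least one of them.
\end{proof}

\subsection{Torsion and the Thurston norm}
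We write first homology multiplicatively when working in its group ring, and use $\doteq$ for equality up to sign and multiplication by a group element. For a non-zero element $f$ of the group ring, $\br_\phi(f)$ is the difference between the largest and smallest values of $\phi$ on the support of $f$. We call $f$ \emph{monic} if its part of largest $\phi$-degree is plus or minus a single group element.

We use the following properties of the Turaev torsion $\tau$; see~\cite{Turaev}. If $h\in H_1(M)$ has infinite order, then $(1-h)\tau(M)\in\Z[H_1(M)]$. We set
\[
\deg_\phi\tau(M)=\br_\phi\big((1-h)\tau(M)\big)-|\phi(h)|,
\]
and call $\tau(M)$ monic if $(1-h)\tau(M)$ is. Neither notion depends on $h$. Fibered knot manifolds have monic torsion. In particular $\tau(Q)$ is monic, and it has degree zero.

If $E$ has two torus boundary components and $b_1(E)=2$, then $\tau(E)\in\Z[H_1(E)]$. If a knot manifold $M$ is obtained by filling one boundary component of $E$, and the core $c$ of the filling has infinite order, then
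\begin{equation}\label{eq:filling}
(1-c)\,\tau(M)\doteq\tau(E)\quad\text{in }\Z[H_1(M)].
\end{equation}
More generally, torsion is multiplicative under gluing along a torus whose image in first homology is infinite.

Now let $s$ be a slope other than the rational longitude, and let $K_s$ be the core of $M(s)$. The group $\HFK(K_s,M(s))$ is relatively graded by $H_1(M)$, with Euler characteristic $(1-s)\tau(M)$; see~\cite{RR}. It detects the Thurston norm and fiberedness in the following sense~\cite{Juhasz,Ni,NW}. If $B$ is the $\phi$-breadth of its support, then
\begin{equation}\label{eq:detect}
\|\phi\|_M=\max\{0,\,B-|\phi(s)|\}.
\end{equation}
If $M$ is irreducible and the part of largest $\phi$-degree has rank one, then $M$ fibers over the circle.

If $s\in\cL^\circ(M)$, then this group has rank one in each coset of $\langle s\rangle$. Consequently:
\begin{equation}\label{eq:cosets}
\text{up to sign, $(1-s)\tau(M)$ is the sum of one element from each coset of $\langle s\rangle$.}
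\end{equation}

\begin{lemma}\label{lem:norm}
Suppose that $M$ has two $L$-space fillings. Then $\|\phi\|_M=\max\{0,\deg_\phi\tau(M)\}$. If moreover $M$ is irreducible and $\tau(M)$ is monic, then $M$ fibers over the circle.
\end{lemma}

\begin{proof}
Choose $s\in\cL^\circ(M)$. Then $\HFK(K_s,M(s))$ has rank at most one in each grading, so it has the same support as its Euler characteristic. Apply the two detection results.
\end{proof}

The next lemma is essentially due to Hedden and Rasmussen~\cite{Hedden,Rasmussen}.

\begin{lemma}\label{lem:small}
If $s\in\cL(M)$ and $\|\phi\|_M<|\phi(s)|$, then $s\in\cL^\circ(M)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:detect} we have $B<2|\phi(s)|$. So in each coset of $\langle s\rangle$ the knot Floer homology of $K_s$ is a sum $A_0\oplus A_1$ of two groups in adjacent Alexander gradings. In a reduced model for the knot Floer complex, the vertical and horizontal differentials are maps $v\colon A_1\to A_0$ and $h\colon A_0\to A_1$. Each has homology of rank one, since $M(s)$ is an $L$-space. Thus $A_0$ and $A_1$ have ranks $n$ and $n+1$ in some order, and both maps have rank $n$.

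The equation $\partial^2=0$ gives $vh=0$ and $hv=0$. One of these composites is a surjection onto a space of rank $n$ followed by an injection, so $n=0$. Hence $K_s$ is Floer simple, and Theorem~\ref{thm:RR} applies.
\end{proof}

Finally, we need to control the Thurston norm under Dehn filling.

\begin{theorem}[Baker-Taylor~\cite{BT}]\label{thm:BT}
Let $E$ be a compact, connected, orientable, irreducible $3$-manifold bounded by tori, other than $T^2\times I$ or a cable space. Fix a boundary torus. For all but finitely many slopes $r$ on it, every $\psi\in H^1(E(r);\R)$ satisfies
\[
\|\psi\|_E\leq\|\psi\|_{E(r)}+|\psi(c)|,
\]
where $c$ is the core of the filling.
\end{theorem}

\section{Floer simple knots in Dehn fillings}\label{sec:braid}

This section proves the following result from the introduction.

\begin{restatebraid}
Let $K$ be a knot with irreducible exterior in a knot manifold $N$, with $[K]$ of infinite order in $H_1(N)$. Suppose that there are two slopes $s$ for which $N(s)$ is an $L$-space and $K$ is Floer simple in $N(s)$. Then $K$ meets some Thurston norm minimizing surface dual to a generator of $H^1(N)$ in points that all have the same sign. If $N$ fibers over the circle, then $K$ is isotopic to a closed braid.
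\end{restatebraid}

Let $K\subset N$ be as in the first sentence. Let $E$ be its exterior, $\mu$ its meridian, and $\phi$ a generator of $H^1(N)$. Then $b_1(E)=2$, and we set $\Delta=\tau(E)$. Write $M_s$ for the exterior of $K$ in $N(s)$.

Form
\[
\widehat N=E\cup Q
\]
by gluing $Q$ to $\partial\nu(K)$ so that its rational longitude is identified with $\mu$. This is an irreducible knot manifold with the same boundary and the same rational longitude as $N$. The class $\phi|_E$ extends uniquely to a real class on $\widehat N$, which we again call $\phi$. The Thurston norm is additive across incompressible tori~\cite{EN} and vanishes on $Q$, so
\begin{equation}\label{eq:additive}
\|\phi\|_{\widehat N}=\|\phi\|_E.
\end{equation}

\begin{lemma}\label{lem:hat}
A slope $s$ lies in $\cL(\widehat N)$ if and only if $N(s)$ is an $L$-space in which $K$ is Floer simple.
\end{lemma}

\begin{proof}
Neither condition holds for the rational longitude. For any other slope, $M_s$ is a knot manifold and $\widehat N(s)=M_s\cup Q$. Apply Lemma~\ref{lem:glue} and Theorem~\ref{thm:RR}.
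\end{proof}

\begin{lemma}\label{lem:nocancel}
Suppose that $\cL(\widehat N)$ has at least two elements. Then on each coset of $\langle\mu\rangle$ in $H_1(E)$, the non-zero coefficients of $\Delta$ all have the same sign.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RR}, $\cL(\widehat N)$ contains an interval. So we may choose $s\in\cL(\widehat N)$ with $|\phi(s)|>\br_\phi(\Delta)$.

In $H_1(M_s)=H_1(E)/\langle s\rangle$, the meridian $\mu$ has infinite order, because $N(s)$ is a rational homology sphere. The core $c$ of the $s$-filling also has infinite order. Indeed, otherwise a generator of $H^1(M_s)$ would vanish on $\partial N$. It would then be dual to a rational Seifert surface for $K$ in $N$, and $[K]$ would be torsion.

By Lemma~\ref{lem:hat}, \eqref{eq:filling} and~\eqref{eq:cosets}, we have
\begin{equation}\label{eq:key}
(1-\mu)\Delta=\pm(1-c)F\quad\text{in }\Z[H_1(M_s)],
\end{equation}
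where $F$ is the sum of one element from each coset of $\langle\mu\rangle$. The part of $(1-c)F$ in a given coset has the form $g(1-\mu^n)$. Since $1-\mu$ is not a zero divisor, the part of the image of $\Delta$ in that coset is $\pm g(1-\mu^n)/(1-\mu)$. Its non-zero coefficients have one sign.

It remains to lift this conclusion to $H_1(E)$. Suppose that two elements of the support of $\Delta$ have images in the same coset of $\langle\mu\rangle$. Then they differ by $s^i\mu^j$ for some $i$ and $j$. As $\phi(\mu)=0$ and $|\phi(s)|>\br_\phi(\Delta)$, we have $i=0$. So the two elements already lie in the same coset in $H_1(E)$, and they have the same image only if they are equal. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
By~\eqref{eq:filling}, setting $\mu=1$ in $\Delta$ gives $(1-[K])\tau(N)$. By Lemmas~\ref{lem:hat} and~\ref{lem:nocancel}, no terms cancel in this substitution. Therefore
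\[
\br_\phi(\Delta)=\deg_\phi\tau(N)+|\phi([K])|,
\]
and $\Delta$ is monic if $\tau(N)$ is.

Now $\tau(\widehat N)$ is the image of $\Delta\cdot\tau(Q)$, and $\tau(Q)$ is monic of degree zero. So $\deg_\phi\tau(\widehat N)\leq\br_\phi(\Delta)$, and $\tau(\widehat N)$ is monic if $\Delta$ is. Both $\widehat N$ and $N$ have two $L$-space fillings, so Lemma~\ref{lem:norm} and~\eqref{eq:additive} give
\begin{equation}\label{eq:coherent}
\|\phi\|_E=\|\phi\|_{\widehat N}\leq\br_\phi(\Delta)\leq\|\phi\|_N+|\phi([K])|.
\end{equation}

Choose a norm minimizing surface in $E$ dual to $\phi$ that has no sphere components and meets each boundary torus in coherently oriented essential curves. On $\partial\nu(K)$ these are $|\phi([K])|$ meridians. Capping them off gives a surface $S\subset N$ that meets $K$ with constant sign, and $-\chi(S)\leq\|\phi\|_N$ by~\eqref{eq:coherent}. No component of $S$ is a sphere, since such a sphere would have non-zero intersection with $K$ while $H_2(N)=0$. If some component is a disk, then that disk is the required surface. Otherwise $S$ is norm minimizing.

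Suppose now that $N$ fibers. Then $\tau(N)$ is monic, and hence so is $\tau(\widehat N)$. By Lemma~\ref{lem:norm}, $\widehat N$ fibers. A fibered class restricts to a fibered class on each piece of a decomposition along incompressible tori on which it is non-zero~\cite{EN}. Thus $\phi|_E$ is fibered. Its fibers meet $\partial\nu(K)$ in meridians, so the fibration extends to a fibration of $N$ transverse to $K$. This is isotopic to the given fibration, because the two represent the same class up to sign.
\end{proof}

\section{Floer simple knots in the solid torus}\label{sec:solid}

We now turn to the main theorem.

\begin{restatemain}
Let $K\subset V$ be a knot of winding number $k\geq2$ that is Floer simple in $V(\alpha)$ for two values of $\alpha\in\Q$.
\begin{enumerate}
\item $K$ is Floer simple in $V(\alpha)$ exactly when $\alpha\in[\alpha_-,\alpha_+]$, where $\alpha_-<\alpha_+$ are consecutive among the fractions with denominator less than $k$.
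\item $K$ is isotopic to the closure of $\delta^t\pi$, where $t=\lceil k\alpha_+\rceil-1$ and $\pi$ is a noncrossing partition braid.
\end{enumerate}
\end{restatemain}

Fix such a knot, and keep the notation of Section~\ref{sec:braid} with $N=V$. The exterior $E$ is irreducible because $K$ does not lie in a ball. By Theorem~\ref{thm:braid}, $K$ is the closure of a $k$-braid $\beta$.

The group $H_1(E)$ is free abelian on $x=[\ell]$ and $y=[\mu]$. We orient $\mu$ so that $[m]=y^k$, and let $\lambda$ be the longitude of $K$ with $[\lambda]=x^k$. Setting $y=1$ in $\Delta$ gives $(1-x^k)/(1-x)$. By Lemma~\ref{lem:nocancel} we may therefore normalize $\Delta$ so that
\[
\Delta=\sum_{j=0}^{k-1}x^jy^{a_j}
\]
for some integers $a_j$.

\subsection{The torsion and the interval of fillings}
We first compute the $a_j$. The argument adapts the way in which Rasmussen recovers the Alexander polynomial of a Floer simple knot from its homology class~\cite{Rasmussen}.

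\begin{lemma}\label{lem:exponents}
Suppose that $\alpha=q/p\in\cL(\widehat V)$ and $p\geq k$. Then, up to an additive constant independent of $j$,
\[
a_j=-\sum_{l=0}^{k-1}\lfloor(l-j)\alpha\rfloor .
\]
In particular, $a_j-a_{j-1}=\lfloor(k-j)\alpha\rfloor+\lceil j\alpha\rceil$ for $1\leq j\leq k-1$.
\end{lemma}

\begin{proof}
Choose $p',q'$ with $pq'-qp'=1$. The core of the filling is $c=x^{p'}y^{kq'}$. In $H_1(M_\alpha)$ we have $x^py^{kq}=1$, and hence
\[
c^p=y^k,\qquad c^{-q}=x.
\]
The elements $c^i$, for $i$ modulo $p$, represent the cosets of $\langle y\rangle$. So the element $F$ in~\eqref{eq:key} can be written as
\[
F=\sum_{i\bmod p}c^iy^{-n(i)},
\]
where $n\colon\Z\to\Z$ satisfies $n(i+p)=n(i)+k$. Equation~\eqref{eq:key} becomes
\begin{equation}\label{eq:compare}
\pm\Delta=\sum_{i\bmod p}c^i\,\frac{y^{-n(i)}-y^{-n(i-1)}}{1-y}.
\end{equation}

Set $y=1$. The coefficient of $c^i$ on the right becomes $n(i)-n(i-1)$. These coefficients sum to $k$, so the sign is positive. The left side becomes $\sum_{l=0}^{k-1}c^{-lq}$, whose terms are distinct because $p\geq k$. Thus $n(i)-n(i-1)$ equals $1$ if $i\equiv-lq\pmod p$ for some $0\leq l<k$, and equals $0$ otherwise. Up to a constant, this gives
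\[
n(i)=\sum_{l=0}^{k-1}\Big\lfloor\frac{i+lq}{p}\Big\rfloor .
\]
The term of~\eqref{eq:compare} with $i=-jq$ is $x^jy^{-n(-jq)}$. Hence $a_j=-n(-jq)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:hat} we must determine $\cL(\widehat V)$. The function
\[
\alpha\longmapsto\sum_{j=1}^{k-1}\big(\lfloor(k-j)\alpha\rfloor+\lceil j\alpha\rceil\big)
\]
is non-decreasing, and it increases strictly across every fraction with denominator less than $k$. By Lemma~\ref{lem:exponents}, it takes the value $a_{k-1}-a_0$ at every element of $\cL(\widehat V)$ with denominator at least $k$. So $\cL^\circ(\widehat V)$ contains no fraction with denominator less than $k$. Theorem~\ref{thm:RR} now shows that $\cL(\widehat V)$ is a bounded closed interval $[\alpha_-,\alpha_+]$.

By~\eqref{eq:coherent} we have $\|\phi\|_{\widehat V}\leq\br_\phi(\Delta)=k-1$. Lemma~\ref{lem:small} then shows that every element of $\cL(\widehat V)$ with denominator at least $k$ is an interior point. Hence $\alpha_\pm$ have denominators less than $k$.
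\end{proof}

\subsection{Two spanning surfaces}
For $\rho\in\R$, define $\phi_\rho\in H^1(E;\R)$ by $\phi_\rho(y)=1$ and $\phi_\rho(x)=-\rho$. Set
\[
W(\rho)=\br_{\phi_\rho}(\Delta)=\max_j\,(a_j-\rho j)-\min_j\,(a_j-\rho j).
\]

Let $t=\lceil k\alpha_+\rceil-1$. For $\alpha$ slightly less than $\alpha_+$ we have $t<k\alpha<t+1$. By Lemma~\ref{lem:exponents}, each difference $a_j-a_{j-1}$ is an integer at distance less than one from $k\alpha$, so it equals $t$ or $t+1$. Let $b$ be the number of differences equal to $t+1$. Then
\begin{equation}\label{eq:widths}
W(t)=b,\qquad W(t+1)=k-1-b.
\end{equation}

We want to show that these two numbers bound the Thurston norms of $\phi_t$ and $\phi_{t+1}$. For this we need many $L$-space surgeries on $K$, and the following estimate will supply them.

\begin{lemma}\label{lem:estimate}
$W(k\alpha_+)<k(k\alpha_+-t)$.
\end{lemma}

\begin{proof}
Write $\alpha_+=w/v$ in lowest terms, so that $1\leq v<k$. Set $u=k\alpha_+-t\in(0,1]$ and $n=vu$, which is a positive integer. With $\{\cdot\}$ denoting the fractional part, define a $v$-periodic function on $\Z$ by
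\[
G(j)=\sum_{l=0}^{k-1}\{(l-j)\alpha_+\}.
\]
Let $P(j)$ be the number of $l\in\{0,\dots,k-1\}$ with $l\equiv j\pmod v$, and let $P'(j)$ be the number of these with $l>j$.

For $\alpha$ slightly less than $\alpha_+$, we have $\lfloor(l-j)\alpha\rfloor=\lfloor(l-j)\alpha_+\rfloor$ unless $l-j$ is a positive multiple of $v$, in which case the left side is smaller by one. So Lemma~\ref{lem:exponents} gives, up to a constant,
\[
a_j-k\alpha_+j=G(j)+P'(j)\qquad(0\leq j\leq k-1).
\]
In this range $0\leq P'(j)\leq P(j)-1$.

Choose $j'$ with $j'w\equiv jw+1\pmod v$. Passing from $G(j)$ to $G(j')$ lowers each summand by $1/v$, except that the $P(j)$ summands equal to $0$ become $1-1/v$. Thus $G(j)+P(j)=G(j')+k/v$, and so
\[
\min G\leq G(j)+P'(j)\leq\max G+\frac kv-1.
\]

Next, the difference $G(j)-G(j-1)=\{-j\alpha_+\}-\{-j\alpha_++u\}$ equals $-u$ or $1-u$. These differences sum to zero over a period, so exactly $n$ of them in each period equal $1-u$. Hence $\max G-\min G\leq n(1-u)$. Using $k/v>1$, we conclude that
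\[
W(k\alpha_+)\leq n(1-u)+\frac kv-1<(n-1)+\frac kv\leq\frac{nk}{v}=ku.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:surfaces}
$\|\phi_t\|_E\leq b$ and $\|\phi_{t+1}\|_E\leq k-1-b$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:claim}
\|\phi_\rho\|_E\leq W(\rho)\quad\text{for all }\rho\leq t.
\end{equation}
If $E$ is Seifert fibered, then its fibered classes are dense. The Thurston and Alexander norms agree on fibered classes~\cite{McMullen}, so~\eqref{eq:claim} holds. We may therefore assume that Theorem~\ref{thm:BT} applies to $E$.

Write $r=A/B$ for the slope $A\mu+B\lambda$ on $\partial\nu(K)$. Let $\alpha\in[\alpha_-,\alpha_+]$ be rational. The class $\phi_{k\alpha}$ descends to $M_\alpha$. We have $\mu\in\cL^\circ(M_\alpha)$, so Lemma~\ref{lem:norm} and~\eqref{eq:filling} give
\[
\|\phi_{k\alpha}\|_{M_\alpha}\leq W(k\alpha).
\]
On the other hand, for $B\neq0$,
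\[
|\phi_{k\alpha}(A\mu+B\lambda)|=|B|\,|r-k^2\alpha|\geq|r-k^2\alpha|.
\]
Consider the interval of slopes consisting of $\mu$ and all $r$ with $|r-k^2\alpha|>W(k\alpha)$. It does not contain the rational longitude $k^2\alpha$. By Lemma~\ref{lem:small}, it contains no endpoint of $\cL(M_\alpha)$. Since it contains $\mu$, Theorem~\ref{thm:RR} shows that it lies in $\cL(M_\alpha)$.

Now let $\rho\leq t$ be rational, and let $Y_\rho$ be the result of surgery on $K\subset V$ with slope $r=k\rho$. By Lemma~\ref{lem:estimate} and the continuity of $W$, every rational $\alpha$ slightly less than $\alpha_+$ satisfies
\[
k^2\alpha-r\geq k(k\alpha-t)>W(k\alpha).
\]
So $Y_\rho(\alpha)=M_\alpha(r)$ is an $L$-space for infinitely many $\alpha$. In particular, $Y_\rho$ is a knot manifold to which Lemma~\ref{lem:norm} applies.

The class $\phi_\rho$ descends to $Y_\rho$. It takes the value $\pm1/B$ on the core of the surgery, where $B>0$ is the denominator of $r$. Lemma~\ref{lem:norm} and~\eqref{eq:filling} give
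\[
\|\phi_\rho\|_{Y_\rho}\leq\max\{0,\,W(\rho)-1/B\}.
\]
By Theorem~\ref{thm:BT}, we obtain $\|\phi_\rho\|_E\leq\max\{1/B,\,W(\rho)\}$ for all but finitely many rational $\rho\leq t$. Any real number $\rho\leq t$ is a limit of such rationals with $B\to\infty$. This proves~\eqref{eq:claim}.

Finally, apply~\eqref{eq:claim} to the mirror image of $K$ in $V$. Mirroring reverses the signs of $\alpha$ and $\rho$, so we obtain $\|\phi_\rho\|_E\leq W(\rho)$ for all $\rho\geq\lfloor k\alpha_-\rfloor+1$. This range contains $t+1$, because $k\alpha_-<k\alpha_+\leq t+1$. The proposition now follows from~\eqref{eq:widths}.
\end{proof}

\subsection{From surfaces to braid words}
A \emph{band generator} is the positive half twist about the chord joining two of the $k$ marked points. The braid $\delta$ is a product of $k-1$ band generators. The next lemma is the usual construction of a Bennequin surface~\cite{Bennequin,BF}, carried out in a rotating frame.

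\begin{lemma}\label{lem:bands}
For every integer $j$, the braid $\beta$ is conjugate to $\delta^jw$, where $w$ is a word of length $\|\phi_j\|_E$ in the band generators and their inverses.
\end{lemma}

\begin{proof}
Let $S\subset E$ be an incompressible norm minimizing surface dual to $\phi_j$, meeting each boundary torus in coherently oriented essential curves. Closed surfaces are trivial in $H_2(E,\partial E)$, so we may discard closed components. Then $-\chi(S)=\|\phi_j\|_E$. The boundary of $S$ consists of one longitude of $K$ and the multicurve $k\ell+jm$ on $\partial V$.

Fiber $E$ by $k$-punctured meridian disks. Make $\partial S$ transverse to the fibers and put $S$ in general position. A regular fiber meets $\partial S$ once at each puncture, and in $k$ points of the opposite sign on $\partial V$. It therefore meets $S$ in $k$ arcs, one from each puncture to $\partial V$, and possibly in some circles. The complement of these arcs in the fiber is a disk, so each circle bounds a disk in the fiber.

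Since $S$ is incompressible and $E$ is irreducible, an isotopy removes all these circles, and with them all tangencies other than saddles. This is the argument of~\cite[Section 1]{BF}, which takes place away from $\partial V$ and so does not depend on $j$. By the Poincar\'e-Hopf formula there remain $-\chi(S)$ saddles. We may assume that they lie in distinct fibers.

The $k$ arcs identify each regular fiber, up to isotopy, with the standard marked disk with its $k$ radial arcs. Each saddle joins two different arcs, since joining an arc to itself would create a circle. It does so along a path in the complementary disk. Hence passing the saddle changes the arc system by a half twist, of one sign or the other, about the chord between the two corresponding punctures. After one full turn around $V$, the $k$ endpoints on $\partial V$ have advanced by $j$ steps. So $\beta$ is conjugate to $\delta^j$ times a word with one letter for each saddle.
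\end{proof}

Call a braid \emph{band positive} if it is a product of band generators. For a braid $\gamma$, let $\inf\gamma$ be the largest $i$ for which $\delta^{-i}\gamma$ is band positive. Let $\sup\gamma$ be the smallest $i$ for which $\gamma^{-1}\delta^i$ is band positive.

\begin{theorem}[Birman-Ko-Lee~\cite{BKL}]\label{thm:BKL}
Every conjugacy class of braids contains an element that both maximizes $\inf$ and minimizes $\sup$ over the class. A braid $\gamma$ has $\inf\gamma\geq t$ and $\sup\gamma\leq t+1$ if and only if $\gamma=\delta^t\pi$ for a noncrossing partition braid $\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:surfaces} and Lemma~\ref{lem:bands}, $\beta$ is conjugate both to $\delta^tw_1$ and to $\delta^{t+1}w_2$. Here $w_1$ and $w_2$ are words in the band generators and their inverses, of lengths at most $b$ and $k-1-b$.

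Let $e$ denote the exponent sum. Since $e(\delta)=k-1$, we have
\[
k-1=e(w_1)-e(w_2)\leq b+(k-1-b).
\]
Equality holds, so every letter of $w_1$ is positive and every letter of $w_2$ is negative. Thus one conjugate of $\beta$ has $\inf\geq t$, and another has $\sup\leq t+1$. By Theorem~\ref{thm:BKL}, a single conjugate has both properties, and it is of the form $\delta^t\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wrap}]
Write the lens space as $V(\alpha)$, with $K\subset V$ and $\alpha=q/p$. Let $k\leq p$ be the winding number of $K$. If $k=0$, then $K$ is null-homologous. Floer simple knots in $L$-spaces minimize the rational genus in their homology classes~\cite{NW}, so $K$ is the unknot.

Suppose that $k\geq1$. The given meridian disk, together with~\eqref{eq:additive}, shows that $\|\phi\|_{\widehat V}\leq p-1$. The class $\phi$ takes the value $\pm p$ on the filling slope, and $\alpha\in\cL(\widehat V)$ by Lemma~\ref{lem:hat}. By Lemma~\ref{lem:small}, $\alpha$ lies in the interior of $\cL(\widehat V)$. So $K$ is Floer simple in infinitely many fillings of $V$.

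If $k=1$, then Theorem~\ref{thm:braid} shows that $K$ is the core of $V$. If $k\geq2$, then Theorem~\ref{thm:main} applies. In that case $\alpha_+$ is the first fraction above $\alpha$ with denominator less than $k$, so $t$ is determined by $k$ and $\alpha$. This leaves at most $C_k$ knots for each $k\leq p$. A lens space has at most two Heegaard solid tori up to isotopy~\cite{Bonahon}, and the finiteness statement follows.
\end{proof}

\end{document}
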